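\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}[1]{\left\lVert #1\right\rVert_{\mathrm{TV}}}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\Vert\,#2)}
\DeclareMathOperator{\supp}{supp}

\title{Log-Concave Polynomials: Tight Mixing Times\\ Without Approximate Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Anari, Liu, Oveis Gharan, Vinzant, and Vuong: if a distribution on sets of size $k$ has a log-concave generating polynomial, then its down-up random walk comes within total variation distance $\epsilon$ of stationarity in $O(k\log(k/\epsilon))$ steps, from every state in the support. The original proof rests on an approximate exchange property and an analysis of the last replacement times in an ordered version of the walk. We replace both by a one-step recursion for inclusion probabilities. The argument is self-contained, including the entropy contraction that the original proof cites. Its only use of log-concavity is that a concave function lies below its tangent plane.
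\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix integers $1\le k\le n$ and a nonzero weight function $\mu:\binom{[n]}{k}\to\R_{\ge0}$, scaled to be a probability distribution. We study the case in which the generating polynomial
\[
  g_\mu(z_1,\dots,z_n)=\sum_{S}\mu(S)\prod_{i\in S}z_i
\]
is log-concave on $\R_{\ge0}^n$. Examples include the uniform distribution on the bases of a matroid and determinantal distributions on sets of a fixed size \cite{ALOV19,BH20}.

The standard Markov chain for sampling from $\mu$ is the down-up random walk $P$. It begins at a set $S_0\in\supp(\mu)$ and repeats two moves for $t=0,1,2,\dots$:
\begin{itemize}
  \item \emph{Down.} Delete a uniformly random element of $S_t$, and call the remaining set $T_t$.
  \item \emph{Up.} Draw $e_t\notin T_t$ with probability proportional to $\mu(T_t\cup\{e_t\})$, and put $S_{t+1}=T_t\cup\{e_t\}$.
\end{itemize}
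We write $\tmix(P,S_0,\epsilon)$ for the least $t$ with $\tv{P^t(S_0,\cdot)-\mu}\le\epsilon$.

Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV19} bounded the spectral gap of $P$ from below by $1/k$. Cryan, Guo, and Mousa \cite{CGM21} then showed that relative entropy decays at the same rate, which gives
\[
  \tmix(P,S_0,\epsilon)=O\!\left(k\left(\log\log\frac1{\mu(S_0)}+\log\frac1\epsilon\right)\right).
\]
For fixed $k$ this bound can still be arbitrarily large. The dependence on $\mu(S_0)$ was removed by Anari, Liu, Oveis Gharan, Vinzant, and Vuong \cite{ALOVV21}. We give a simpler proof of their result, stated here with explicit constants.

\begin{theorem}[\cite{ALOVV21}]
\label{thm:main}
If $g_\mu$ is log-concave, then for every $S_0\in\supp(\mu)$ and every $\epsilon\in(0,1)$,
\[
  \tmix(P,S_0,\epsilon)\le 4\,\bigl\lceil k\log(2k/\epsilon)\bigr\rceil .
\]
\end{theorem}

For $k\ge2$ this is $O(k\log(k/\epsilon))$, and for $k=1$ a single step samples from $\mu$ exactly. The order $k\log k$ is attained by the lazy walk on the $k$-dimensional hypercube, which is the down-up walk of a partition matroid \cite{CGM21}.

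\subsection{Techniques}

We keep the two-stage plan of \cite{ALOVV21}. First, once every initial element has been deleted at least once, the walk is at a \emph{warm start}: its density with respect to $\mu$ has a bound independent of $\mu$ and $S_0$. Second, entropy contraction takes a warm start close to $\mu$.

Our contribution is to the first stage, where the work of \cite{ALOVV21} lies. That paper proves a $2^{O(k)}$-approximate version of the strong basis exchange axiom, using a determinant computation for $k=2$ and then an induction with an extremal choice and two cases. To apply it, the authors lift the walk to ordered tuples, condition on the schedule of updates, sort the coordinates by their last update times, and compare two products of sums through an injection.

We need none of these steps. Call an element of $S_t$ \emph{fresh} if an up move has inserted it. Instead of estimating the probability of a whole state, we estimate, for sets $A$ of all sizes at once, the probability that $A$ consists of fresh elements. These probabilities obey a one-step recursion, because $A$ can only become fresh when one of its elements joins all the others. The one input to the recursion is that conditioning $\mu$ on an element at most doubles the marginal of any other. The resulting density bound at time $t$ is $2^{kt+1}$, in place of the $2^{O(k^2)}$ of \cite{ALOVV21}. This costs only a constant factor, since the mixing time depends on the bound through its double logarithm.

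The factor-two correlation bound is known. It is due to Huh, Schr\"oter, and Wang \cite{HSW22} for matroids and to Br\"and\'en and Huh \cite{BH20} for Lorentzian polynomials; see also \cite[Section~4]{AD20}. The entropy contraction is the theorem of \cite{CGM21}, and our proof of it is the tangent-plane argument of Anari, Jain, Koehler, Pham, and Vuong \cite{AJKPV21}, written out for this case. We prove both facts in full, by evaluating one tangent bound at suitable points.

There are related warm-start arguments for other chains. For spin systems, the last-update argument of \cite{ALOVV21} has been combined with bounds on how much conditioning can raise a marginal \cite[Lemma~8.8]{Spin26}, \cite[Section~2.6.4]{Tens26}. For continuum Glauber dynamics, Kuchukova, Vempala, and Zhang \cite[Section~6.5]{KVZ26} bound the density inductively, given the set of surviving initial points.

\subsection{Structure of the Paper}

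Section~\ref{sec:prelim} fixes notation and records the tangent bound. Section~\ref{sec:mixing} contains the recursion and the proof of Theorem~\ref{thm:main}. The correlation bound and the entropy contraction used there are proved in Sections~\ref{sec:correlation} and~\ref{sec:entropy}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $g_\mu$ is log-concave and logarithms are natural. We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$. For a distribution $\nu$ on $\binom{[n]}k$ and a set $A\subseteq[n]$ of any size, put
\[
  \nu[A]:=\sum_{S\supseteq A}\nu(S),
  \qquad\text{and}\qquad
  \nu(i\mid A):=\frac{\nu[A+i]}{\nu[A]}\quad\text{when }\nu[A]>0\text{ and }i\notin A.
\]
Thus $\nu[\emptyset]=1$, and $\nu[S]=\nu(S)$ when $|S|=k$. A $k$-set containing $A$ has $k-|A|$ further elements, so
\begin{equation}
\label{eq:sum}
  \sum_{i\notin A}\nu(i\mid A)=k-|A|.
\end{equation}

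\subsection{Log-Concave Polynomials}

Log-concavity of a polynomial $g$ with nonnegative coefficients means that $g(\lambda x+(1-\lambda)y)\ge g(x)^\lambda g(y)^{1-\lambda}$ for all $x,y\in\R^n_{\ge0}$ and $\lambda\in(0,1)$. We use it only through the following standard consequence.

\begin{lemma}[Tangent bound]
\label{lem:tangent}
If $\mu[A]>0$, then for all nonnegative numbers $(z_i)_{i\notin A}$,
\[
  g_A(z):=\sum_{S\supseteq A}\frac{\mu(S)}{\mu[A]}\prod_{i\in S\setminus A}z_i
  \;\le\;\exp\Bigl(\sum_{i\notin A}\mu(i\mid A)\,(z_i-1)\Bigr).
\]
\end{lemma}

\begin{proof}
If $g$ is multiaffine and log-concave, then so is $\partial_i g=\lim_{c\to\infty}c^{-1}g|_{z_i=c}$, because the defining inequality passes to pointwise limits. Hence $g_A=\mu[A]^{-1}\bigl(\prod_{i\in A}\partial_i\bigr)g_\mu$ is log-concave. At the all-ones vector we have $g_A=1$ and $\partial_i g_A=\mu(i\mid A)$. The claim says that $\log g_A$ lies below its tangent plane at that point.
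\end{proof}

\subsection{Down-Up Random Walk}

The walk never leaves $\supp(\mu)$, so $\mu[T_t]>0$ for all $t$. By \eqref{eq:sum}, the up move from $T_t$ inserts $i\notin T_t$ with probability $\mu(i\mid T_t)$. The down move sends a distribution $\nu$ to the distribution $T\mapsto\nu[T]/k$ on $(k-1)$-sets. Together these formulas give $\mu P=\mu$.

For $\supp(\nu)\subseteq\supp(\mu)$, the relative entropy is $\KL\nu\mu=\E_{S\sim\nu}\log\frac{\nu(S)}{\mu(S)}$. We use two textbook facts \cite{CT06}. The first is Pinsker's inequality, $\tv{\nu-\mu}^2\le\frac12\KL\nu\mu$. The second is data processing: applying the same Markov kernel to two distributions increases neither their relative entropy nor their total variation distance.

\section{Mixing Time Analysis}
\label{sec:mixing}

Define the set $F_t\subseteq S_t$ of \emph{fresh} elements by
\[
  F_0=\emptyset,\qquad F_{t+1}=(F_t\cap T_t)+e_t .
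\]
An initial element that is deleted and then reinserted counts as fresh, so $S_t\setminus F_t$ consists of the elements of $S_0$ that have never been deleted. Each element of $S_0$ escapes deletion for $t$ steps with probability $(1-1/k)^t$. Therefore
\begin{equation}
\label{eq:coupon}
  \P[F_t\ne S_t]\le k e^{-t/k}.
\end{equation}
The two stages of the proof correspond to the next two lemmas.

\begin{lemma}[Warm start]
\label{lem:warm}
For every $t\ge0$ and every $A\subseteq[n]$,
\[
  \P[A\subseteq F_t]\le 2^{kt}\mu[A].
\]
\end{lemma}

\begin{lemma}[Entropy contraction, \cite{CGM21}]
\label{lem:entropy}
Every distribution $\nu$ with $\supp(\nu)\subseteq\supp(\mu)$ satisfies
\[
  \KL{\nu P}{\mu}\le(1-1/k)\,\KL\nu\mu .
\]
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:warm} and~\ref{lem:entropy}]
Put $L=2k/\epsilon$ and $t=\lceil k\log L\rceil$. Then $e^{-t/k}\le1/L$, and $1\le t\le kL$ because $\log L\le L-1$. By \eqref{eq:coupon}, the event $F_t=S_t$ fails with probability at most $\epsilon/2<1/2$. Let $\nu$ be the law of $S_t$ conditioned on this event. Then $\tv{P^t(S_0,\cdot)-\nu}\le\epsilon/2$, and by Lemma~\ref{lem:warm},
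\[
  \nu(S)\le2\,\P[S\subseteq F_t]\le2^{kt+1}\mu(S)\qquad\text{for all }S\in\tbinom{[n]}k.
\]
Hence $\KL\nu\mu\le kt+1\le2k^2L$. Applying Lemma~\ref{lem:entropy} for $3t$ further steps gives
\[
  \KL{\nu P^{3t}}\mu\le L^{-3}\cdot2k^2L=\epsilon^2/2 .
\]
By data processing and Pinsker's inequality,
\[
  \tv{P^{4t}(S_0,\cdot)-\mu}\le\tv{P^t(S_0,\cdot)-\nu}+\tv{\nu P^{3t}-\mu}\le\frac\epsilon2+\frac\epsilon2 .\qedhere
\]
\end{proof}

For the warm start we need the following bound, which is proved in Section~\ref{sec:correlation}.

\begin{lemma}[Correlation bound, \cite{HSW22,BH20}]
\label{lem:correlation}
If $A\subseteq T$, $\mu[T]>0$, and $i\notin T$, then
\[
  \mu(i\mid T)\le2^{|T\setminus A|}\,\mu(i\mid A).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:warm}]
We induct on $t$, for all $A$ simultaneously. The case $t=0$ holds because $F_0=\emptyset$. If $\mu[A]=0$, then no state of the walk contains $A$ and both sides vanish. So suppose that $\mu[A]>0$, and let $m=|A|$.

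If $A\subseteq F_{t+1}$, then either $A\subseteq F_t$, or there is an $i\in A$ with $A-i\subseteq F_t\cap T_t$ and $e_t=i$. Fix $i\in A$, and condition on any history up to the choice of $T_t$ in which $A-i\subseteq F_t\cap T_t$. The probability that $e_t=i$ is zero if $i\in T_t$. Otherwise it is $\mu(i\mid T_t)$, which is at most $2^{k-m}\mu(i\mid A-i)$ by Lemma~\ref{lem:correlation}. A union bound and the induction hypothesis now give
\begin{align*}
  \P[A\subseteq F_{t+1}]
  &\le\P[A\subseteq F_t]+\sum_{i\in A}\P[A-i\subseteq F_t]\cdot2^{k-m}\frac{\mu[A]}{\mu[A-i]}\\
  &\le\bigl(1+m2^{k-m}\bigr)\,2^{kt}\mu[A].
\end{align*}
Since $m2^{-m}\le1/2$, the factor in parentheses is at most $1+2^{k-1}\le2^k$.
\end{proof}

\section{Correlation Bound}
\label{sec:correlation}

The factor $2$ comes from the second-order term of the tangent bound.

\begin{proof}[Proof of Lemma~\ref{lem:correlation}]
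We can add the elements of $T\setminus A$ one at a time, so it suffices to treat $T=A+j$ with $j\notin A$. Here $\mu(j\mid A)>0$. We may also assume that $\mu(i\mid A)>0$, since otherwise both sides are zero. For $s>0$, apply Lemma~\ref{lem:tangent} with
\[
  z_i=1+\frac s{\mu(i\mid A)},\qquad z_j=1+\frac s{\mu(j\mid A)},
\]
and all other coordinates equal to $1$. It reads
\[
  1+2s+\frac{\mu(i\mid A+j)}{\mu(i\mid A)}\,s^2\;\le\;e^{2s}=1+2s+2s^2+O(s^3).
\]
Subtract $1+2s$, divide by $s^2$, and let $s\to0$.
\end{proof}

\section{Entropy Contraction}
\label{sec:entropy}

Following \cite{AJKPV21}, we now evaluate the tangent bound at the ratios between the conditional marginals of $\nu$ and those of $\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Put $f(A)=\nu[A]/\mu[A]$, with $f(A)=0$ when $\mu[A]=0$. Draw $S\sim\nu$, list its elements in a uniformly random order, and let $A_j$ be the set of the first $j$ of them. Define $h_j=\E\log f(A_j)$. Then $h_0=0$ and $h_k=\KL\nu\mu$, while $h_{k-1}$ is the relative entropy between the images of $\nu$ and $\mu$ under the down move. Data processing for the up move gives $\KL{\nu P}\mu\le h_{k-1}$. It therefore suffices to show that $h_j\le\frac jk h_k$ for all $j$.

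Fix $j<k$ and a $j$-set $A$ with $\nu[A]>0$, and take $z_i=f(A+i)/f(A)$ for $i\notin A$. Then $\mu(i\mid A)z_i=\nu(i\mid A)$, so the exponent in Lemma~\ref{lem:tangent} vanishes by \eqref{eq:sum}. Given $A_j=A$, the set $S$ has law $\nu(S)/\nu[A]$ on the supersets of $A$. Hence
\[
  \E\Biggl[\frac{f(A)}{f(S)}\prod_{i\in S\setminus A}\frac{f(A+i)}{f(A)}\;\Bigg|\;A_j=A\Biggr]
  =\sum_{\substack{S\supseteq A\\ \nu(S)>0}}\frac{\mu(S)}{\mu[A]}\prod_{i\in S\setminus A}z_i
  \le g_A(z)\le1 .
\]
The variable in brackets is positive, and by Jensen's inequality its logarithm has nonpositive conditional mean. Now average over $A$. Given $S$ and $A_j$, the set $A_{j+1}$ is $A_j+i$ for a uniformly random $i\in S\setminus A_j$, so we obtain
\[
  h_j-h_k+(k-j)(h_{j+1}-h_j)\le0 .
\]
If $h_j\le\frac jkh_k$, which holds for $j=0$, this yields
\[
  h_{j+1}\le\frac{(k-j-1)h_j+h_k}{k-j}\le\frac{(k-j-1)j+k}{k(k-j)}\,h_k=\frac{j+1}k\,h_k .
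\]
Induction on $j$ completes the proof.
\end{proof}

\begin{thebibliography}{ALOVV21}

\bibitem[AD20]{AD20}
N.~Anari and M.~Derezi\'nski.
Isotropy and log-concave polynomials: Accelerated sampling and high-precision counting of matroid bases.
In \emph{FOCS}, 2020. arXiv:2004.09079.

\bibitem[AJKPV21]{AJKPV21}
N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and T.-D.~Vuong.
Entropic independence I: Modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models.
arXiv:2106.04105, 2021.

\bibitem[ALOV19]{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid.
In \emph{STOC}, 2019. arXiv:1811.01816.

\bibitem[ALOVV21]{ALOVV21}
N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant, and T.-D.~Vuong.
Log-concave polynomials IV: Approximate exchange, tight mixing times, and near-optimal sampling of forests.
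In \emph{STOC}, 2021. arXiv:2004.07220.

\bibitem[BH20]{BH20}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials.
\emph{Annals of Mathematics}, 192(3):821--891, 2020. arXiv:1902.03719.

\bibitem[CGM21]{CGM21}
M.~Cryan, H.~Guo, and G.~Mousa.
Modified log-Sobolev inequalities for strongly log-concave distributions.
\emph{Annals of Probability}, 49(1):506--525, 2021. arXiv:1903.06081.

\bibitem[CT06]{CT06}
T.~M.~Cover and J.~A.~Thomas.
\emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[HSW22]{HSW22}
J.~Huh, B.~Schr\"oter, and B.~Wang.
Correlation bounds for fields and matroids.
\emph{Journal of the European Mathematical Society}, 24, 2022. arXiv:1806.02675.

\bibitem[KVZ26]{KVZ26}
A.~Kuchukova, S.~S.~Vempala, and D.~J.~Zhang.
Sampling sphere packings with continuum Glauber dynamics.
arXiv:2601.18748, 2026.

\bibitem[Spin26]{Spin26}
\emph{Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold}.
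Preprint, arXiv:2612.26738.

\bibitem[Tens26]{Tens26}
\emph{Entropy tensorisation from random restrictions: One influence criterion for colourings and mutual choices}.
Preprint, arXiv:2612.48223.

\end{thebibliography}
\end{document}
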